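\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bH}{\mathbf H}

\begin{document}

\title{Construction of an ample sequence from stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stability condition, ample sequence, noncommutative projective scheme, moduli}

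\begin{abstract}
We define cusps in the space of Bridgeland stability conditions of a
triangulated category, and prove that every cusp converges to a noetherian
heart with positive Hilbert polynomials. Under a condition on one object, the
twists of this object form an ample sequence and the category is the derived
category of a noncommutative projective scheme. In any dimension, and with no
commutativity assumption, we show that Gieseker stability in this heart is a
Bridgeland stability, and deduce boundedness and the existence of proper moduli
spaces. Conversely, every smooth complex projective variety arises from a cusp.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cD$ be a triangulated category. There are two ways to say that $\cD$ is
polarized. One is to give an ample sequence, modeled on
$\{\cO_X(-m)\}_{m\geq0}$. M.~Inaba \cite{In} introduced strict ample sequences
and constructed projective moduli spaces of the semistable objects which they
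determine. The other is to give a stability condition in the sense of
T.~Bridgeland \cite{Br}. Inaba left the relation between the two as an open
problem, and expected that some further condition is needed in order to pass
from a stability condition to an ample sequence.

The direction from geometry to stability is now well understood. C.~Li
\cite{Li2} constructed stability conditions on every smooth complex projective
variety. Their moduli spaces are proper by \cite{LLL} and projective by
\cite{MY} and \cite{NTT}. C.~Xu \cite{Xu} proved that their large volume limit
gives back coherent sheaves and Gieseker stability, in agreement with the
polynomial stability of A.~Bayer \cite{Ba}. All these works start from a
projective scheme.

In this paper we go in the opposite direction and start from an abstract
category. The further condition which we propose is that the stability condition
belongs to a ``cusp''. Given an autoequivalence $E\mapsto E(1)$ and Hilbert
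polynomials $P_E(x)$ of degree at most $n$, a cusp is a family of stability
conditions with central charges
\[
 \ell\Bigl(\prod_{j=1}^n\Bigl(1+\lambda_j\frac{d}{dx}\Bigr)P_E(x+s)\Bigr),
 \qquad s\in\mathbf R,\quad \im\lambda_j<0,
\]
on which the autoequivalence acts by $s\mapsto s+1$. Here $\ell$ is a fixed
linear form. On the projective plane this is, up to the action of
$GL_2^+(\mathbf R)$, a part of the usual half plane of stability conditions.
Every smooth complex projective variety has a cusp (Example \ref{ex:variety}).

Our main results say that every cusp comes from projective geometry, possibly
noncommutative. First, with no assumption on $\cD$, the objects whose phases
tend to $0$ as $\re\lambda_j\to+\infty$ form the heart $\cC$ of a bounded
$t$-structure, and $\cC$ is noetherian (Theorem \ref{thm:heart}). Next, suppose
that $P_E(m)=\chi(\cO,E(m))$ for an object $\cO\in\cC$ whose Serre dual
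satisfies a phase bound. Then $\{\cO(-m)\}$ is an ample sequence, the ring
$R=\bigoplus_{m\geq0}\Hom(\cO,\cO(m))$ is right noetherian, and $\cC$ is the
noncommutative projective scheme $\qgr R$ of M.~Artin and J.~J.~Zhang
\cite{AZ} (Theorem \ref{thm:ample}). Finally, for each Hilbert polynomial, the
stability defined by this sequence coincides with Bridgeland stability at a
point of the cusp. The semistable objects, and also the subobjects of a fixed
object, with given Hilbert polynomial satisfy a uniform vanishing theorem. If
$\cD$ is smooth and proper over $\mathbf C$ and has a mass-Hom bound, the
semistable objects have proper moduli spaces (Theorem \ref{thm:moduli}).

A strict ample sequence has a coordinate ring which is finite over a commutative
ring, and the proof of boundedness in \cite{In} rests on this. For
noncommutative projective planes, T.~Nevins and J.~T.~Stafford \cite{NS} used
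monads instead. In our situation there are neither monads nor hyperplane
sections. We replace them by the following induction. When one $\lambda_j$ tends
to infinity, the objects with constant Hilbert polynomial become massless, and
the Verdier quotient by them carries a family of the same kind for the
derivatives $P_E'$. Stability conditions on such quotients were studied by
B.~Bolognese \cite{Bo} and by D.~Halpern-Leistner, J.~Jiang and A.-A.~Robotis
\cite{HJR}. In \cite{HJR} the existence of limit Harder--Narasimhan filtrations
is a hypothesis, whereas here it is proved. Our induction on a quadratic form
follows \cite{BMS}, and the use of polynomials with roots in a half plane was
suggested by \cite{Li1}.

The results have three limitations. The sequence which we obtain need not be
strict (Example \ref{ex:sklyanin}). We prove that the moduli spaces are proper,
but not that they are projective. We also do not know whether every quantum
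projective space has a cusp.

\section{Definition of cusp}

Let $\cD$ be an essentially small triangulated category and let $n\geq0$. We fix
a homomorphism $K(\cD)\to\mathbf Q[x]$, $E\mapsto P_E$, whose image $\Lambda$ is
finitely generated and consists of polynomials of degree at most $n$. Let
$\Stab(\cD)$ be the space of stability conditions $\sigma=(Z,\cP)$ such that $Z$
factors through $\Lambda$ and $\|P_E\|\leq C|Z(E)|$ for all semistable $E$, for
some support constant $C$. We write $\phi^\pm(E)$ for the extreme phases of $E$
and $M(E)$ for its mass. The \emph{stable factors} of an object are the
Jordan--H\"older factors of its Harder--Narasimhan (HN) factors. We use the
following facts, for which see \cite{Br} and \cite[Appendix A]{BMS}.

\begin{enumerate}
\item[(S1)] The map $\sigma\mapsto Z$ is a local homeomorphism, invertible over
a ball whose radius depends only on $C$. Two stability conditions at distance
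less than $1$ with the same central charge are equal. On a compact subset of
$\Stab(\cD)$ we can take $C$ uniform, so that $|Z|$ has a positive lower bound
on semistable objects.
\item[(S2)] The functions $\phi^\pm(E)$ and $M(E)$ are continuous. Stability of
$E$ is an open condition and semistability is a closed condition.
\item[(S3)] For given $E$, a compact real analytic arc in $\Stab(\cD)$ is
divided by finitely many points into intervals on which the HN filtration and
the stable factors of $E$ are constant. Indeed, only finitely many classes occur
among the stable factors, and by (S2) these factors can change only where the
arguments of two such classes agree without agreeing identically.
\end{enumerate}

Put $\bH=\{\lambda\in\mathbf C\mid\im\lambda<0\}$ and $\partial=d/dx$. We fix a
linear form $\ell:\mathbf C[x]\to\mathbf C$ with $\ell(1)=1$ and
$\ell(\mathbf Q[x])\subset\mathbf Q(i)$. For $s\in\mathbf R$ and
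$\lambda\in\bH^n$ we put
\[
 Z_{s,\lambda}(E)=\ell\Bigl(\prod_{j=1}^n(1+\lambda_j\partial)P_E(x+s)\Bigr).
\]
We call $\lambda$ \emph{rational} if its coordinates lie in $\mathbf Q(i)$. When
$\lambda$ runs through the rational points of a nonempty open set, the forms
$Z_{0,\lambda}$ span the same space as $\ell\circ\partial^j$ $(0\leq j\leq n)$.
Since $\ell(1)=1$, this is the whole dual of the space of polynomials of degree
at most $n$.

\begin{definition}
(1) A \emph{polar family} of rank $n$ is a continuous map $\bH^n\to\Stab(\cD)$,
$\lambda\mapsto\sigma_\lambda=(Z_{0,\lambda},\cP_\lambda)$.

(2) Let $E\mapsto E(1)$ be an autoequivalence with $P_{E(1)}(x)=P_E(x+1)$. A
\emph{cusp} is a continuous map $\mathbf R\times\bH^n\to\Stab(\cD)$,
$(s,\lambda)\mapsto(Z_{s,\lambda},\cP_{s,\lambda})$, such that
$E\in\cP_{s+1,\lambda}(\phi)$ if and only if $E(1)\in\cP_{s,\lambda}(\phi)$. Its
restriction to $s=0$ is a polar family.
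\end{definition}

Let a polar family or a cusp be given. Fix all the parameters except one of the
$\lambda_j$, which we denote by $\zeta=t-iy$ with $y>0$. The central charge has
the form $Z=A\zeta+B$, where $A,B:\Lambda\to\mathbf C$ are homomorphisms. We put
\[
 Q=\im(A\overline B),\qquad w=A/Z,\qquad \rho=-B/A .
\]
Then $w=\partial\log Z/\partial\zeta$ and $Q=|Z|^2(\im w-y|w|^2)$. If $A\neq0$,
we have $w=1/(\zeta-\rho)$ and $Q=|A|^2\im\rho$. Let $F$ be semistable with
stable factors $F_k$, and put $c_k=Z(F_k)/Z(F)$. The $c_k$ are positive with sum
$1$, and $w(F)=\sum c_kw(F_k)$. The formula for the variance of the $w(F_k)$
gives
\begin{equation}\label{eq:Q}
 Q(F)=\sum_k\frac{Q(F_k)+y\,|A(F_k)-c_kA(F)|^2}{c_k}.
\end{equation}

\begin{lemma}\label{lem:sign}
Every semistable object satisfies $Q\geq0$, that is, $\im w\geq y|w|^2$. In
particular $|w|\leq1/y$.
\end{lemma}

\begin{proof}
Suppose that $F$ is semistable at $\zeta$ and $\rho(F)\in\bH$. Take a closed
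disc $\Delta\subset\bH$ containing $\zeta$ and $\rho(F)$. The set
$\{1/(\zeta-\rho)\mid\rho\in\mathbf P^1\setminus\Delta\}$ is convex, so some
stable factor $F'$ of $F$ has $\rho(F')\in\Delta$. Move $\zeta$ along the
segment towards $\rho(F')$. Then $|Z(F')|$ decreases to $0$, so $F'$ becomes
strictly semistable on the way. At that point we pass again to a stable factor
with $\rho\in\Delta$, and we repeat this indefinitely. By (S1) each passage
lowers $|Z|$ by at least a fixed positive number, which is impossible.
\end{proof}

Applying the lemma to the stable factors and using (S3), we obtain the following
for any nonzero $E$.
\begin{enumerate}
\item[(M1)] $\phi^\pm(E)$ is nondecreasing in each $\re\lambda_j$.
\item[(M2)] $\pi\phi^\pm(E)$ and $\log M(E)$ are $1$-Lipschitz for the metric
$\sum_j|d\lambda_j|/|\im\lambda_j|$. In particular $M(E)/y$ is nonincreasing
in $y$.
\end{enumerate}

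\begin{lemma}\label{lem:points}
Let $F$ be $\sigma_\lambda$-semistable with $A(F)=0$. Then its stable factors
have constant Hilbert polynomials, and they are stable of one fixed integral
phase on the whole polar family.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sign}, $\sum c_kw(F_k)=0$ implies $w(F_k)=0$ for all $k$.
Since $F_k$ is stable near $\lambda$, the holomorphic function $w(F_k)$ has
nonnegative imaginary part near $\lambda$, so it vanishes identically. Thus
$\ell(\partial^jP_{F_k})=0$ for $1\leq j\leq n$, and $P_{F_k}$ is constant. The
locus where $F_k$ is stable is open. At a boundary point, $F_k$ would be
strictly semistable with stable factors having constant polynomials. Then it
would be strictly semistable nearby, which is absurd. So this locus is $\bH^n$.
\end{proof}

Let $\cC_0$ consist of the objects of $\cP_\lambda(0)$ with constant Hilbert
polynomial. It is a Serre subcategory of $\cP_\lambda(0)$, has finite length and
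does not depend on $\lambda$. The objects whose HN factors lie in shifts of
$\cC_0$ form a thick triangulated subcategory $\cD_0$.

\begin{lemma}\label{lem:speed}
In a cusp, let $\lambda_j=2^j(t-iy)$ for $1\leq j\leq n$. Then
$|\partial\log Z_{s,\lambda}/\partial s|\leq2^n/y$ on semistable objects. Hence
$|\phi^\pm(E(1))-\phi^\pm(E)|\leq2^n/y$ for all nonzero $E$.
\end{lemma}

\begin{proof}
Put $g(T)=\prod(1+\lambda_jT)$. Lagrange interpolation gives
\[
 g(T)-\lambda_1\cdots\lambda_nT^n=\sum_je_j\frac{g(T)}{1+\lambda_jT},
 \qquad |e_j|=\prod_{k\neq j}\frac{|\lambda_k|}{|\lambda_k-\lambda_j|}\leq2^n .
\]
Since $\partial^nP_E'=0$, we get
$\partial Z/\partial s=\sum e_j\,\partial Z/\partial\lambda_j$. Now apply Lemma
\ref{lem:sign} and (S3).
\end{proof}

\section{Limit heart and ample sequence}

\begin{theorem}\label{thm:heart}
For a polar family on $\cD$, let $\cC$ consist of $0$ and the objects $E$ such
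that
\[
 \lim_{t\to+\infty}\phi^\pm_{\lambda+(t,\ldots,t)}(E)=0
 \quad\text{for all }\lambda\in\bH^n .
\]
Then $\cC$ is the heart of a bounded $t$-structure on $\cD$, it is noetherian,
and $P_E$ has positive leading coefficient for every nonzero $E\in\cC$. If the
family comes from a cusp, then $\cC(1)=\cC$.
\end{theorem}

For the proof we study the limit in one variable. Assume $n\geq1$, put
$\zeta=\lambda_1$ and fix a rational $\lambda'=(\lambda_2,\ldots,\lambda_n)$.
Then $A$, $B$ and $Q$ take discrete sets of values. If $F$ is semistable and
$A(F)\in\mathbf R_{>0}e^{i\pi(\alpha+1/2)}$, its phase is congruent modulo $2$
to
\begin{equation}\label{eq:phase}
 \alpha+\tfrac12+\tfrac1\pi\arg(\zeta-\rho(F))\in(\alpha-\tfrac12,\alpha+\tfrac12).
\end{equation}
This number increases to $\alpha+1/2$ as $t\to+\infty$, and it tends
monotonically to $\alpha$ as $y\to\infty$.

Take a path in $\bH$, possibly infinite, and an object $F$ which is semistable
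at its initial point. If $F$ does not stay semistable, consider the last point
up to which it does. There the equalities $A(F_k)=c_kA(F)$ cannot all hold,
since they would give $Z(F_k)=c_kZ(F)$ for all $\zeta$ and $F$ would stay
semistable. So \eqref{eq:Q} gives $0\leq Q(F_k)<Q(F)$. We replace $F$ by the
$F_k$ and continue along the path. This process produces finitely many objects,
which we call the \emph{descendants} of $F$ (including $F$ itself). At each
point of the path, $F$ is an iterated extension of the current descendants.
These are semistable, and their phases are inherited continuously.

\begin{lemma}\label{lem:height}
Given $a\in A(\Lambda)$ and $q\in\mathbf R$, there is $Y>0$ with the following
property. Let $F$ be semistable at a point with $y\geq Y$, and assume
$A(F)\in[0,1]a$ and $Q(F)\leq q$. Then the same holds for the stable factors of
$F$, and hence for all descendants along any path in $\{y\geq Y\}$.
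\end{lemma}

\begin{proof}
By \eqref{eq:Q}, $Q(F_k)\leq q$ and $A(F_k)$ is within $\sqrt{q/y}$ of the
segment $[0,1]a$. As $A(\Lambda)$ is discrete, $A(F_k)$ lies on the segment if
$y$ is large.
\end{proof}

\begin{lemma}\label{lem:vertical}
For any $E\in\cD$, the HN filtration of $E$ at $\zeta=-iy$ is independent of $y$
for $y\gg0$.
\end{lemma}

\begin{proof}
Let $M(y)$ be the mass of $E$ and put $\mu=\lim M(y)/y$. For a stable factor $F$
with $A(F)\neq0$, put $\theta(F)=\arg(\zeta-\rho(F))+\pi/2$. Outside a discrete
set of $y\geq1$ we have
\begin{equation}\label{eq:mass}
 M'(y)=\sum_F|A(F)|\cos\theta(F)\leq\sum_F|A(F)|\leq M(y)/y\leq M(1),
\end{equation}
where $F$ runs through the stable factors. So the $A(F)$ lie in a finite set.
Let $\Gamma\subset\mathbf R$ consist of the integers and of those $\alpha$ for
which the ray $\mathbf R_{>0}e^{i\pi(\alpha+1/2)}$ meets this finite set. Choose
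$\epsilon>0$ smaller than a quarter of every gap of $\Gamma$. Choose $\delta>0$
such that $\sum|a_k|\geq|\sum a_k|+\delta$ whenever the nonzero elements
$a_k\in A(\Lambda)$ satisfy $\sum|a_k|\leq M(1)$ and do not lie on one ray.

Since $\limsup M'(y)\geq\mu$, there is a sequence $y\to\infty$ along which the
first three quantities in \eqref{eq:mass} and $M(y)/y$ all tend to $\mu$. Along
it all $\theta(F)$ tend to $0$. Take a large member $y_0$ of this sequence and
group the HN factors of $E$ at $y_0$ according to the nearest point
$\alpha\in\Gamma$. We obtain a filtration of $E$ with factors $E_\alpha$ such
that, at $y_0$, the phases of $E_\alpha$ are within $\epsilon$ of $\alpha$, its
stable factors have $A\in\mathbf R_{\geq0}e^{i\pi(\alpha+1/2)}$, and
$M(E_\alpha)/y_0<|A(E_\alpha)|+\delta$. By (M2) the last inequality persists for
$y\geq y_0$. By the choice of $\delta$, the stable factors of $E_\alpha$ have
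$A\in\mathbf R_{\geq0}e^{i\pi(\alpha+1/2)}$ for all $y\geq y_0$.

Write the central charge of such a factor as $e^{i\pi\alpha}(ay+b+ir)$, with
$a=|A|$ and $b,r\in\mathbf R$. Suppose that its phase $\phi$ is within
$2\epsilon$ of $\alpha$. If $a>0$, then $b=Q/a\geq0$. If $a=0$, then $\phi$ is
an integer, so $\phi=\alpha$, $r=0$ and $b>0$. In both cases
$|\tan\pi(\phi-\alpha)|=|r|/(ay+b)$ is nonincreasing in $y$. By (S2) and (S3),
the phases of $E_\alpha$ stay within $\epsilon$ of $\alpha$ for all $y\geq y_0$.
So it suffices to prove the lemma for $E_\alpha$.

The numbers $b$ are nonnegative and have a fixed sum. Hence there is $\kappa$
such that $b\leq\kappa a$ whenever $a>0$. Then $(y+\kappa)|r|/(ay+b)$ is
nonincreasing, and so is $(y+\kappa)\max|\tan\pi(\phi-\alpha)|$, the maximum
being taken over the stable factors. Therefore the numbers $r$ are bounded. Thus
only finitely many triples $(a,b,r)$ occur for $y\geq y_0$. Two of them give the
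same phase either for all $y$ or for at most one $y$, and we conclude as in
(S3).
\end{proof}

We call an object \emph{eventually semistable} if it is semistable at $-iy$ for
all $y\gg0$. Let $\cQ(\alpha)=\cQ_{\lambda'}(\alpha)$ consist of $0$ and the
objects with $\lim_{y\to\infty}\phi^\pm_{-iy}=\alpha$. By (M2) any other
vertical line gives the same category. By Lemma \ref{lem:vertical}, $\cQ$ is a
slicing of $\cD$, and every object of $\cQ(\alpha)$ is an iterated extension of
eventually semistable objects of $\cQ(\alpha)$. Each of these either has
$A\in\mathbf R_{>0}e^{i\pi(\alpha+1/2)}$ or lies in $\cD_0$. The second case
occurs only for $\alpha\in\mathbf Z$.

\begin{lemma}\label{lem:horizontal}
Let $-1<\alpha\leq-1/2$ and $0\neq E\in\cQ(\alpha)$. Then
$\lim_{t\to+\infty}\phi^\pm_{t-iy}(E)=\alpha+1/2$ for every $y>0$.
\end{lemma}

\begin{proof}
We may assume that $E$ is eventually semistable. Take $Y$ as in Lemma
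\ref{lem:height} for $A(E)$ and $Q(E)$, so large that $E$ is semistable at $-iY$
with phase greater than $-1$ and given by \eqref{eq:phase}. Follow $E$ along the
half line $t-iY$, $t\geq0$. The phases of the descendants increase and are given
by \eqref{eq:phase}, so they stay in $(-1,0)$ and no descendant with $A=0$ can
arise. The last descendants are semistable for all $t\gg0$, and their phases
tend to $\alpha+1/2$. This proves the lemma for $y=Y$.

Now follow one of these last descendants vertically from $t-iY$ to $t-iy$. We
bound everything independently of $t$. The number of generations is bounded in
terms of $Q(E)$. At each step \eqref{eq:Q} gives
$\min(y,Y)|A(F_k)-c_kA(F)|^2\leq c_kQ(E)$. So the $A(F_k)$ are bounded, and
$c_k$ is bounded away from $0$ when $A(F_k)\neq0$. It follows that
$|w(F_k)|\leq C|w(F)|$ for a constant $C$. Between two steps, $1/w=\zeta-\rho$
changes by at most $|y-Y|$. At the start we have $w=O(1/t)$. Hence $w=O(1/t)$
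for all descendants along the segment, and their phases change by $O(1/t)$.
\end{proof}

Put $\overline\cD=\cD/\cD_0$. We denote the image of $E$ by $\overline E$ and
give it the Hilbert polynomial $P_E'$.

\begin{proposition}\label{prop:quotient}
There is a polar family $\overline\sigma_{\lambda'}$ of rank $n-1$ on
$\overline\cD$ such that, for rational $\lambda'$, the category
$\overline\cP_{\lambda'}(\alpha+1/2)$ is the essential image of
$\cQ_{\lambda'}(\alpha)$.
\end{proposition}

\begin{proof}
Let $\lambda'$ be rational. For $E\in\cD$ with $\cQ$-factors $E_\alpha$,
consider the measure $\nu_E=\sum|A(E_\alpha)|\delta_\alpha$ on $\mathbf R$. It
vanishes if and only if $E\in\cD_0$. For $u\in\mathbf R$ we have
\[
 \int e^{u\alpha}d\nu_E(\alpha)=\lim_{y\to\infty}\frac1y\sum_F|Z(F)|e^{u\phi(F)},
\]
where $F$ runs through the HN factors of $E$ at $-iy$. The sum on the right is
subadditive in distinguished triangles by \cite[Proposition 3.3]{Ik}. Therefore
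$\nu_{E'}=\nu_E$ if there is a morphism $E'\to E$ with cone in $\cD_0$.

Let $E\in\cQ(\alpha)$ and $F\in\cQ(\alpha')$ with $\alpha>\alpha'$. Represent a
morphism $\overline E\to\overline F$ by $E\leftarrow E'\to F$. Since
$\nu_{E'}=\nu_E$, the morphism $E'_{\geq\alpha}\to E'$ from the
$\cQ$-truncation has cone in $\cD_0$. Its composite with $E'\to F$ is zero. So
$\Hom(\overline E,\overline F)=0$, and the images of the $\cQ(\alpha)$ form a
slicing. After the shift by $1/2$ it is compatible with the central charge $A$,
which is the required one. The mass of $\overline E$ is
$\overline M_{\lambda'}(E)=\lim M(E)/y$.

Let $\mu'$ be another rational point, at distance $d$ from $\lambda'$ in the
metric of (M2). Letting $y\to\infty$ in (M2), we see that the two slicings are
at distance at most $d$ and that
$\overline M_{\mu'}\leq e^d\overline M_{\lambda'}$. Hence
$|\overline Z_{\mu'}(E)|\leq e^d|\overline Z_{\lambda'}(E)|$ whenever
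$\overline E$ is semistable at $\lambda'$. Finitely many $\overline Z_{\mu'}$
span the dual of the space of polynomials of degree at most $n-1$. So the
support property holds, with a constant which is locally bounded on
$\bH^{n-1}$. By (S1) the family extends continuously to all $\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heart}]
We use induction on $n$. If $n=0$, all phases are integers and $\cC=\cP(0)$ has
finite length. Let $n\geq1$ and let $\overline\cC\subset\overline\cD$ be the
heart given by the induction hypothesis. Let $\cC_+$ consist of the objects $F$
such that $\overline F\in\overline\cC$ and
\[
 \Hom(\cC_0[k],F)=0\ \ (k\geq0),\qquad \Hom(F,\cC_0[k])=0\ \ (k<0).
\]
For rational $\lambda'$ and an interval $I\subset(-1/2,1/2)$, we have
\begin{equation}\label{eq:lift}
 F\in\cC_+\text{ and }\overline F\in\overline\cP_{\lambda'}(I)
 \quad\Longrightarrow\quad F\in\cQ_{\lambda'}(I-1/2).
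\end{equation}
Indeed, the $\cQ$-factors of $F$ outside $I-1/2$ lie in $\cD_0$, so they have
integral phases. The vanishing conditions exclude such a first or last factor.

We claim that $\cC_+\subset\cC$. Let $0\neq F\in\cC_+$ and $0<\epsilon<1/2$, and
fix rational imaginary parts for $\lambda'$. By (M1) we have
$\overline F\in\overline\cP_{\lambda'}((-\epsilon,0])$ whenever the real parts
of $\lambda'$ are large. For such rational $\lambda'$, \eqref{eq:lift} and Lemma
\ref{lem:horizontal} show that the limits of $\phi^\pm(F)$ as
$\re\lambda_1\to+\infty$ lie in $(-\epsilon,0]$. By (M1), the limits in the
definition of $\cC$ are the suprema over all real parts. Hence they are $0$.
Irrational imaginary parts are covered by (M2). This proves the claim, and
clearly $\cC_0\subset\cC$.

Let $E\in\cD$. Choose a rational $\lambda'$ such that all
$\overline\cC$-cohomology objects of $\overline E$ lie in
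$\overline\cP_{\lambda'}((-1/2,0])$. For $k\in\mathbf Z$, the $\cQ$-factor of
$E$ of phase $k$ vanishes in $\overline\cD$, so it lies in $\cC_0[k]$. The
$\cQ$-truncation of $E$ to $(k-1,k)$ has image $H^{-k}(\overline E)[k]$, so it
lies in $\cC_+[k]$. Thus $E$ has a filtration with factors in $\cC[k]$ for
decreasing $k$. Since $\Hom(\cC[k],\cC)=0$ for $k>0$, the category $\cC$ is the
heart of a bounded $t$-structure by \cite[Lemma 3.2]{Br}.

The same filtration shows that $\cD\to\overline\cD$ is $t$-exact and that the
kernel of $\cC\to\overline\cC$ is $\cC_0$. It also shows that each $E\in\cC$ has
a largest subobject $T(E)\in\cC_0$, and that $E/T(E)\in\cC_+$. The positivity of
$P_E$ follows by induction. Let $E_1\subset E_2\subset\cdots$ be subobjects of
$E\in\cC$. Their images in $\overline\cC$ are constant from some index $k$ on.
For $j\geq k$ we then have $E_j/E_k\subset T(E/E_k)$, which has finite length.
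So $\cC$ is noetherian.

Finally, for any nonzero object the limits of $\phi^\pm$ are the largest and the
smallest $k$ with $H^{-k}\neq0$. In a cusp, apply Lemma \ref{lem:speed} with
$y>2^n$ and let $t\to+\infty$. We see that $E\mapsto E(1)$ changes these
integers by less than $1$. Hence $\cC(1)=\cC$.
\end{proof}

\begin{definition}\label{def:O}
Let $\cD$ be linear over a field, with $\bigoplus_q\Ext^q(E,F)$ finite
dimensional for all $E,F$ and with a Serre functor $S$. A \emph{structure sheaf}
for a cusp is an object $\cO\in\cC$ such that $P_E(m)=\chi(\cO,E(m))$ for all
$E$ and $m$, and
\begin{equation}\label{eq:O}
 \limsup_{m\to\infty}\phi^+_\lambda\bigl(S(\cO)(-m)\bigr)\leq0
 \quad\text{for all }\lambda\in\bH^n .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:ample}
Let $\cO$ be a structure sheaf for a cusp.
\begin{enumerate}
\item An object $E$ lies in $\cC$ if and only if $\Ext^q(\cO(-m),E)=0$ for all
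$q\neq0$ and $m\gg0$.
\item For any $m_0$, each $E\in\cC$ is a quotient of a finite direct sum of
objects $\cO(-m)$ with $m\geq m_0$.
\item The ring $R=\bigoplus_{m\geq0}\Hom(\cO,\cO(m))$ is right noetherian, and
$\cC$ is equivalent to the category $\qgr R$ of finitely generated graded right
$R$-modules modulo the finite dimensional ones. If $\cD$ has a dg enhancement,
then $\cD\cong D^b(\qgr R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $E\in\cC$. The vanishing for $q<0$ holds because $\cO(-m)\in\cC$. Choose
$\lambda$ with $\phi^-_\lambda(E)>-1/2$. The space $\Ext^q(\cO(-m),E)$ is dual
to $\Hom(E[q],S(\cO)(-m))$. By \eqref{eq:O} it vanishes for all $q>0$ as soon as
$m$ exceeds a bound depending only on $\lambda$. For arbitrary $E$ it follows
that $\dim\Ext^q(\cO(-m),E)=P_{H^q(E)}(m)$ for $m\gg0$, which gives the
converse.

(2) Let $E'\subset E$ be the sum of the images of all morphisms $\cO(-m)\to E$
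with $m\geq m_0$. It is a finite sum because $\cC$ is noetherian. By (1) we have
$P_{E'}=P_E$, so $E'=E$.

(3) By (1), an epimorphism in $\cC$ induces a surjection on $\Hom(\cO(-m),-)$
for $m\gg0$. Together with (2), this says that the autoequivalence is ample in
the sense of \cite{AZ}. For a Hom-finite abelian category with a noetherian
object $\cO$ and an ample autoequivalence, \cite[Theorem 4.5]{AZ} gives the
first two assertions. By (1) and (2), every morphism $E\to F[q]$ with
$E,F\in\cC$ and $q>0$ is killed by an epimorphism onto $E$. Hence the
realization functor $D^b(\cC)\to\cD$ is an equivalence \cite[3.1.16]{BBD}.
\end{proof}

\section{Existence of the moduli space of semistable objects}

Let $\cC$ be the heart of a polar family. For $0\neq E\in\cC$, let $p_E$ be the
monic polynomial proportional to $P_E$. We write $p\prec q$ if $\deg p>\deg q$,
or if the degrees agree and $p(m)<q(m)$ for $m\gg0$.

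\begin{definition}
A nonzero $E\in\cC$ is \emph{Gieseker semistable} if $p_F\preceq p_E$ for every
nonzero subobject $F\subset E$.
\end{definition}

Equivalently, $P_F(m)/P_F(l)\leq P_E(m)/P_E(l)$ for $l\gg m\gg0$. So in the
situation of Theorem \ref{thm:ample} this is the semistability which \cite{In}
attaches to the sequence $\{\cO(-m)\}$. Recall from \cite{HR} that a stability
condition has a \emph{mass-Hom bound} if for each $G$ there is $C_G$ with
$\dim\Hom(G,E)\leq C_GM(E)$ for all $E$.

\begin{theorem}\label{thm:moduli}
Let $P$ be a polynomial with positive leading coefficient and let $F\in\cC$.
\begin{enumerate}
\item Every object of $\cC$ has an HN filtration for Gieseker stability. The HN
factors of all the subobjects $K\subset F$ with $P_K=P$ have only finitely many
Hilbert polynomials.
\item Assume that the family comes from a cusp with a structure sheaf $\cO$.
Then there is $m_0$ such that $\Ext^q(\cO(-m),E)=0$ for all $q\neq0$ and
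$m\geq m_0$, whenever $P_E=P$ and $E$ is Gieseker semistable, a subobject of
$F$, or a quotient of $F$.
\item Assume that $\cD$ comes from a smooth and proper dg category over
$\mathbf C$, that $E\mapsto P_E$ is numerical, and that some $\sigma_\lambda$
has a mass-Hom bound. Then the Gieseker semistable objects with Hilbert
polynomial $P$ are parametrized by an algebraic stack of finite type, which has
a proper good moduli space.
\end{enumerate}
\end{theorem}

The essential point is the following comparison.

\begin{proposition}\label{prop:compare}
Let $P$ have positive leading coefficient and degree at most $n$, and let
$0<\epsilon<1/2$. There are a rational $\lambda$ and $\psi\in(-\epsilon,0]$,
with $Z_{0,\lambda}(P)\in\mathbf R_{>0}e^{i\pi\psi}$ and with $\psi<0$ if
$\deg P>0$, which have the following property. An object $E\in\cD$ with
$P_E\in(0,1]P$ is Gieseker semistable if and only if $E\in\cP_\lambda(\psi)$,
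and in this case its $\sigma_\lambda$-stable factors have Hilbert polynomials in
$(0,1]P$.
\end{proposition}

\begin{proof}
If $P$ is constant, any rational $\lambda$ works with $\psi=0$, by Lemma
\ref{lem:points}. Let $\deg P>0$. By induction on $n$, choose $(\lambda',\beta)$
with the required property for $P'$ and $\overline\cD$. Put $\alpha=\beta-1/2$
and $\cQ=\cQ_{\lambda'}$.

For $E\in\cC$, every subobject of $\overline E$ in $\overline\cC$ comes from a
subobject of $E$: represent the inclusion by $G\leftarrow G'\to E$ and take the
image of $H^0(G')\to E$. Hence if $E$ is Gieseker semistable and $\deg P_E>0$,
then $E\in\cC_+$ and $\overline E$ is Gieseker semistable.

\emph{Step 1.} Let $\mathcal B$ consist of the objects $E\in\cQ(\alpha)$ with
$P_E'\in(0,1]P'$. By \eqref{eq:lift} and the choice of $\lambda'$, an object $E$
with $P'_E\in(0,1]P'$ lies in $\mathcal B$ if and only if $E\in\cC_+$ and
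$\overline E$ is Gieseker semistable. If $E\in\mathcal B$ is an iterated
extension of nonzero objects of $\cQ(\alpha)$, these objects lie in
$\mathcal B$, because the stable factors of their images are stable factors of
$\overline E$. For $E\in\mathcal B$ write $P_E=c(P+k_E)$ with $c>0$ and
$k_E\in\mathbf R$. Then $Z(E)=c(Z(P)+k_E)$. So wherever $\im Z(P)<0$, the
argument of $Z(E)$ in $(-\pi,0)$ is a strictly increasing function of $k_E$.
This applies at $\zeta=-iy$ for $y\gg0$.

\emph{Step 2.} An object $E\in\mathcal B$ is Gieseker semistable if and only if
it is eventually semistable. Indeed, the filtration of Lemma \ref{lem:vertical}
has factors in $\mathcal B\subset\cC$, so it is a filtration in $\cC$, and the
numbers $k$ of its factors strictly decrease. If it is nontrivial, $E$ is not
Gieseker semistable. Conversely, let $E$ be eventually semistable and suppose
$G\subset E$ has $p_G\succ p_E$. As $\overline E$ is Gieseker semistable, we
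have $p_{\overline G}=p_{\overline E}$. So $G\in\mathcal B$ and $k_G>k_E$. The
first step of the filtration of $G$ is then eventually semistable of larger
phase than $E$, and it maps nontrivially to $E$. This is a contradiction. In
particular every object of $\mathcal B$ has a Gieseker HN filtration with
factors in $\mathcal B$.

\emph{Step 3.} Take $Y$ as in Lemma \ref{lem:height} for each of the finitely
many elements of $\Lambda\cap(0,1]P$. Take it so large that on the quadrant
$U=\{t\geq0,\ y\geq Y\}$ we have $\im(\zeta-\rho(P))<0$ and the number
$\psi(\zeta)$ given by \eqref{eq:phase} for $P$ lies in $(-1,0)$. Let
$P_E\in(0,1]P$ and suppose $E\in\cP_{(\zeta,\lambda')}(\psi(\zeta))$ for some
$\zeta\in U$. Follow a stable factor $G$ of $E$ along the vertical half line
from $\zeta$ on which $y\to\infty$. By Lemma \ref{lem:height} and
\eqref{eq:phase}, the phases of the descendants move monotonically towards
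$\alpha$. They stay in $(-1,0)$, so no descendant has $A=0$, and they converge
to $\alpha$. Thus $G\in\cQ(\alpha)$. By Step 1, $E$ and $G$ lie in
$\mathcal B$, and $k_G=k_E=0$ since their phases at $\zeta$ agree. So
$P_G\in(0,1]P$.

It follows from (S2) that the set of $\zeta\in U$ with
$E\in\cP_{(\zeta,\lambda')}(\psi(\zeta))$ is open and closed. So it is empty or
equal to $U$. By Steps 1 and 2, it is $U$ exactly when $E$ is Gieseker
semistable. Since $\psi(t-iy)\to\beta$ as $t\to+\infty$, a rational $\zeta\in U$
with large real part gives the proposition.
\end{proof}

The proof also gives an inequality of Bogomolov type.

\begin{lemma}\label{lem:bogomolov}
If $\deg P\geq2$, the numbers $k$ such that $P+k$ is the Hilbert polynomial of a
Gieseker semistable object are bounded above.
\end{lemma}

\begin{proof}
We use the notation of the preceding proof. Such an object is eventually
semistable by Step 2. So $0\leq Q(P+k)=Q(P)+k\im A(P)$ by Lemma \ref{lem:sign}.
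Since $\deg P'>0$, we have $\beta<0$ and $\im A(P)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
(1) We use induction on $n$, the case $n=0$ being trivial. Let $K\in\cC$. Lift
each step of the HN filtration of $\overline K$ to the largest subobject of $K$
with that image. We get $T(K)=K_0\subset K_1\subset\cdots\subset K$, where each
$K_j/K_{j-1}$ lies in $\cC_+$ and has Gieseker semistable image. Refining by
Step 2 above, we obtain the HN filtration of $K$.

Now let $K$ vary with $K\subset F$ and $P_K=P$. By induction, the number of HN
factors is bounded and the derivatives of their Hilbert polynomials lie in a
finite set. The constant terms of these polynomials are bounded above. For
factors of degree at least $2$ this is Lemma \ref{lem:bogomolov}. For degree $0$
it follows from $T(K)\subset T(F)$. A factor $G$ of degree $1$ satisfies
$p_G\preceq p_{G'}$, where $G'$ is the first HN factor of $F/T(F)$, because
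$K/T(K)\subset F/T(F)$; this gives the bound in degree $1$. The sum of the
constant terms is fixed and they lie in a discrete set, so there are only
finitely many possibilities.

(2) By Proposition \ref{prop:compare}, all Gieseker semistable objects with a
given Hilbert polynomial have phase greater than $-1/2$ at one and the same
$\lambda$. The bound in the proof of Theorem \ref{thm:ample} (1) depends only on
$\lambda$. This proves the first case. The case of subobjects follows from it
and (1). The case of quotients follows by applying this to the kernels.

(3) By (M2) every $\sigma_\lambda$ has a mass-Hom bound. By
\cite[Theorem 2.35]{HR}, for a stability condition with a mass-Hom bound on a
smooth and proper dg category in characteristic zero, the stack of semistable
objects of given class and phase is of finite type and has a proper good moduli
space. Apply this to the pair $(\lambda,\psi)$ of Proposition
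\ref{prop:compare}.
\end{proof}

\section{Examples}

Cusps can be produced one variable at a time by the following lemma. We assume
that $\cD$ has an autoequivalence as in the definition of a cusp, so that
$\Lambda\otimes\mathbf Q$ is stable under $\partial$.

\begin{lemma}\label{lem:extend}
Let $\sigma=(Z,\cP)\in\Stab(\cD)$ satisfy $\im(Z(P_E')/Z(P_E))\geq0$ for all
semistable $E$, and let $\lambda\in\bH$. Then the path
$Z\circ(1+u\lambda\partial)$, $0\leq u\leq1$, lifts to a path in $\Stab(\cD)$
starting at $\sigma$.
\end{lemma}

\begin{proof}
Put $A=Z\circ\partial$, $B=Z$ and $\zeta=u\lambda$. The hypothesis says that
$Q\geq0$ on semistable objects for $u=0$. Suppose that the path lifts on
$[0,u_1)$ and that some object semistable at $u_0<u_1$ has $Q<0$. By
\eqref{eq:Q} one of its stable factors has $Q<0$. Decrease $u$ until this factor
becomes strictly semistable, and repeat. On $[0,u_0]$ the logarithmic derivative
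of $Z$ is bounded on semistable objects, so the total growth of $\log|Z|$ in
this process is bounded. By (S1), $|Z|$ is bounded below and each passage to a
proper factor lowers $\log|Z|$ by a definite amount. So we reach $u=0$ after
finitely many steps, which is a contradiction.

Hence $|w|\leq1/y$ on semistable objects, and all masses vary by a uniformly
bounded factor on $[u_1/2,u_1)$. So the support constants stay bounded, and the
lift extends by (S1).
\end{proof}

\begin{example}\label{ex:variety}
Let $\iota:X\hookrightarrow\mathbf P^n$ be a smooth complex projective variety,
and put $P_E(m)=\chi(E(m))$. For a suitable $\ell$ there is a cusp on
$D^b(\Coh(X))$ with $\cC=\Coh(X)$ and with structure sheaf $\cO_X$.

\begin{proof}
Let $W$ be the $n$-th power of an elliptic curve and $H_j\subset W$ the zero
fiber of the $j$-th projection. Let $f:W\to\mathbf P^n$ be the quotient by
$G=(\mathbf Z/2)^n\rtimes\mathfrak S_n$. We use $f^*\cO(1)=\cO(2\sum H_j)$ for
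twists and Hilbert polynomials on $W$. We take three facts from the construction
in \cite{Li2} and \cite[Sections 3--6]{LLL}. The last two are the descent and
restriction steps in the proofs of \cite[Theorems 6.3 and 6.5]{Li2}.
\begin{enumerate}
\item[(a)] There is a continuous family of $G$-invariant stability conditions on
$W$ with central charges $P_E(s-i)$, $s\in\mathbf R$, on which the twist acts by
$s\mapsto s+1$. The phase of $f^*\cO(m)$ tends to $0$ as $m\to+\infty$ and to
$-n$ as $m\to-\infty$.
\item[(b)] If a stability condition on $W$ is $G$-invariant and tensoring with
each $\cO(H_j)$ does not decrease phases, then the objects $E$ with $f^*E$
semistable define a stability condition on $\mathbf P^n$.
\item[(c)] There is $m_X$ with the following property. If, for a stability
condition on $\mathbf P^n$, tensoring with $\cO(1)$ does not decrease phases and
tensoring with $\cO(m_X)$ increases them by less than $1$, then the objects $E$
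with $\iota_*E$ semistable define a stability condition on $X$.
\end{enumerate}

Let $E\in\cP(\phi)$ for any stability condition on $W$. The twists of $E$ by
line bundles of degree $0$ on the $j$-th factor lie in $\cP(\phi)$ by
\cite[Theorem 3.5.1]{Po}. The direct image along a smooth projective curve of a
family of objects of $\cP(\phi)$ lies in $\cP([\phi-1,\phi])$; this is
\cite[Lemma 2.2]{MY}, which goes back to \cite{BM} and whose proof uses only the
slicing. A line bundle of degree $-1$ on an elliptic curve is the Fourier--Mukai
transform of one of degree $1$. Hence $E(-H_j)\in\cP([\phi-1,\phi])$, and
tensoring with $\cO(H_j)$ does not decrease phases. Since $H_j^2=0$, we have
$P_E'=2\sum_j(P_E-P_{E(-H_j)})$. So every stability condition on $W$ satisfies
the hypothesis of Lemma \ref{lem:extend}.

Starting from (a) and applying the lemma $2n$ times, we obtain stability
conditions with central charges
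\[
 \Bigl(\prod_{j=1}^n(1+\mu_j\partial)\prod_{j=1}^n(1+\lambda_j\partial)P_E\Bigr)(s-i),
 \qquad \mu,\lambda\in\bH^n .
\]
By the uniqueness of path lifting they are continuous in $(s,\mu,\lambda)$,
$G$-invariant and compatible with the twist. Now fix $\mu_j=-2^jiy$ with an
integer $y>2^nm_X$. The proof of Lemma \ref{lem:speed}, applied to the variables
$\mu_j$, shows that the twist changes phases by at most $2^n/y$, for all $s$ and
$\lambda$. By (b) and (c) we get stability conditions on $X$. After division by
$\deg f$, the polynomial of $f^*\iota_*E$ is $\tau(\partial)P_E$ for a rational
power series $\tau$ with $\tau(0)=1$, by Riemann--Roch. So these form a cusp
with $\ell(P)=(\tau(\partial)\prod(1+\mu_j\partial)P)(-i)$.

Line bundles on $W$ are stable for every numerical stability condition
\cite{FLZ}. Along each of the above paths the argument of the charge of
$f^*\cO(m)$ varies by $O(1/|m|)$, so the limits in (a) hold for every $\lambda$.
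Dualizing a finite resolution of $\iota_*\cO_X$ by sums of line bundles, we see
that $\iota_*S(\cO_X)$ is an iterated extension of objects $\cO(a)[k]$ with
$k\leq n$. This gives \eqref{eq:O}.

For $\lambda=(t-i,\ldots,t-i)$ the charge of $\cO_{\mathbf P^n}(a)$ is
$\sum_j\binom nj(t-i)^j\ell(\partial^jP_{\cO(a)})$. If $t_0$ and then $a$ are
large, every term has positive real part for $t\geq t_0$, and the phase of
$\cO(a)$ stays in $(-1/2,1/2)$. The resolution then shows that $\cO_X(a)$, and
hence every twist of $\cO_X$, has no $\cC$-cohomology in positive degrees. This
and \eqref{eq:O} are all that the vanishing in Theorem \ref{thm:ample} (1) uses.
So every $E\in\cC$ has $H^q(X,E(m))=0$ for $q\neq0$ and $m\gg0$, which means
that $E$ is a sheaf. As $\cC$ and $\Coh(X)$ are both hearts of bounded
$t$-structures, they are equal.
\end{proof}
\end{example}

\begin{example}
An equivalence carries a cusp with a structure sheaf to another one. So for a
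Fourier--Mukai transform $\Phi:D^b(\Coh(X))\to D^b(\Coh(Y))$ between smooth
complex projective varieties, the sequence $\{\Phi(\cO_X(-m))\}$ considered in
\cite{In} is the ample sequence of a cusp on $Y$.
\end{example}

\begin{example}\label{ex:sklyanin}
Let $R$ be a three dimensional Sklyanin algebra over $\mathbf C$ whose
automorphism has infinite order, and let $\cD=D^b(\qgr R)$. Put
$\widetilde P_E=\mathrm{ch}_0(E)x^2/2+\mathrm{ch}_1(E)x+\mathrm{ch}_2(E)$. By
\cite{LZ}, $\cD$ has the usual family of stability conditions with central
charges $\widetilde P_E(z)$, $z\in\bH$, for which all $\cO(m)$ are stable. Put
$\ell(P_E)=\widetilde P_E(-i)$.

If a polynomial has no zero in $\bH$, its logarithmic derivative has nonnegative
imaginary part there. So its image under $1+\lambda\partial$, $\lambda\in\bH$,
has no zero in $\bH$ either. Hence the real kernel of $Z_{s,\lambda}$ contains
no nonzero $\widetilde P$ without a zero in $\bH$. It is therefore spanned by
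$(x-z)(x-\overline z)$ for a unique $z\in\bH$. Thus $Z_{s,\lambda}$ is the
composite of $\widetilde P\mapsto\widetilde P(z)$ with an element of
$GL_2(\mathbf R)$, which depends continuously on $(s,\lambda)$ and is the
identity for $\lambda=0$. The action of the universal cover of
$GL_2^+(\mathbf R)$ now gives a cusp. Since $S(\cO)=\cO(-3)[2]$, the phase
computation of Example \ref{ex:variety} shows that $\cO$ is a structure sheaf.
The ring given by Theorem \ref{thm:ample} is $R$, which is not finite over a
commutative ring. So the commutativity required of a strict ample sequence
cannot be added to the conclusion of that theorem.
\end{example}

\end{document}
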